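\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf An elementary proof of the continuity in the Hurst parameter of the local time of the fractional Brownian motion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Jolis and Viles showed that the law of the local time of the fractional Brownian motion, in the space of continuous functions, depends continuously on the Hurst parameter $H\in(0,1)$. We give a short proof based on one exponential inequality, which comes from an integration by parts. The same argument constructs the jointly continuous local time and, under a natural coupling, gives convergence in mean for the supremum norm.
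\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary proof of the theorem of Jolis and Viles \cite{JV} on the dependence of the local time of the fractional Brownian motion on its Hurst parameter.

For $H\in(0,1)$, the fractional Brownian motion $B^H$ is the continuous centered Gaussian process with $B^H_0=0$ and
$$E(B^H_t-B^H_s)^2=|t-s|^{2H}.$$
Let $L^H$ be its jointly continuous local time. The theorem states that, for every $H_0\in(0,1)$ and all $D,T>0$, the law of $L^H$ in $\mathcal C([-D,D]\times[0,T])$ converges weakly to that of $L^{H_0}$ as $H\to H_0$. So a small error in $H$ has a small effect on the law of the local time, although the local time is not a continuous functional of the path.

The existence of a jointly continuous version of $L^H$ goes back to Berman (see \cite{Be70,Be73}). The proof in \cite{JV} follows his Fourier method. It bounds the correlation determinants of $m$ increments uniformly for $H$ near $H_0$, deduces estimates for the $m$-th moments of the increments of $L^H$, obtains tightness, and then identifies the limit. Wu and Xiao \cite{WX} extended the theorem to anisotropic Gaussian fields by means of sectorial local nondeterminism. For fixed $H$, Butkovsky, L\^e and Mytnik \cite{BLM} derived the regularity of $L^H$ from conditional estimates, in a paper whose tools are a Rosenthal-type stochastic sewing lemma and the John--Nirenberg inequality of \cite{Le}.

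We show directly that the occupation measure smoothed at scale $2^{-n}$ converges in the supremum norm, at a rate that is locally uniform in $H$. The smoothed measure is a Lipschitz functional of the path, so the theorem follows from the triangle inequality. The rate is obtained from the conditional law of a \emph{single} value $B^H_r$ given the past. We need no Fourier transforms, covariance determinants, moments of order $m$, sewing lemma or martingale inequalities, and there is no tightness argument.

The closest methods are those of \cite{BLM,Le}. The idea of exploiting the smoothness of the conditional Gaussian law comes from that line of work. The passage from conditional bounds to exponential moments goes back to Khas'minskii \cite{Kh}. Lemma \ref{lem:exp} is a signed variant of his lemma, in the self-normalized form familiar from martingale theory (see \cite{PKL}). What shortens the proof is that this lemma needs only conditional means, and that its normalizing term is, in our application, the smoothed occupation measure itself. The resulting estimate can therefore be iterated with no other input.

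Section 2 contains the exponential inequality and a general approximation theorem for local times. In Section 3 we check its hypothesis for the fractional Brownian motions, uniformly in $H$. Section 4 gives a general stability estimate, of which the theorem of Jolis and Viles is a corollary. A routine computation with the Mandelbrot--Van Ness kernel is left to the Appendix.

\section{Preliminaries}

Fix $D,T>0$. We write $Q=[-D,D]\times[0,T]$ and denote by $\|\cdot\|$ the supremum norm on $Q$.

\begin{defi}
Let $X=\{X_t,\ t\in[0,T]\}$ be a continuous real process. A jointly continuous local time of $X$ is a continuous random field $L=\{L(x,t),\ x\in\R,\ t\in[0,T]\}$ such that, almost surely,
\begin{equation}\label{eq:occ}
\int_\R g(x)L(x,t)\,dx=\int_0^t g(X_s)\,ds
\end{equation}
for all $t\in[0,T]$ and all continuous $g$ with compact support.
\end{defi}

In other words, $L(\cdot,t)$ is a density of the occupation measure of $X$ up to time $t$. Both sides of (\ref{eq:occ}) are continuous in $t$, so allowing the null set to depend on $t$ gives the same notion.

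Put $\varphi(u)=\max(1-|u|,0)$ and, for $n\ge1$,
$$\varphi_n(u)=2^n\varphi(2^nu),\qquad L_n(x,t)=\int_0^t\varphi_n(X_s-x)\,ds.$$
The function $\varphi_n$ is a probability density, bounded by $2^n$ and Lipschitz with constant $4^n$. Since $0\le\varphi_{n+1}\le2\varphi_n$, we also have
\begin{equation}\label{eq:dom}
|\varphi_{n+1}-\varphi_n|\le\varphi_n.
\end{equation}

\begin{rem}\label{rem:law}
If $X$ has a jointly continuous local time $L$, then (\ref{eq:occ}) gives $L_n(\cdot,t)=\varphi_n*L(\cdot,t)$, so $\|L_n-L\|\to0$ almost surely. Hence $L$ is almost surely unique, and its law in $\mathcal C(Q)$ is determined by the law of $X$.
\end{rem}

In the rest of this section $(\F_t)_{t\in[0,T]}$ is an arbitrary filtration.

\begin{lemma}\label{lem:exp}
Let $a$ and $b$ be bounded continuous adapted processes with $|a|\le b$, and put $A_t=\int_0^ta_s\,ds$ and $V_t=\int_0^tb_s\,ds$. Suppose that, for some $\eps\in(0,1]$ and all $0\le s\le t\le T$,
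$$\big|E[A_t-A_s\,|\,\F_s]\big|\le\eps^2/2\qquad\text{a.s.}$$
Then, for every $t\in[0,T]$,
$$E\exp\big(|A_t|/\eps-V_t\big)\le3.$$
\end{lemma}

\begin{proof}
The process $Z_s=\exp(A_s/\eps-V_s)$ is bounded and adapted, and so is its derivative $Z'_s=(a_s/\eps-b_s)Z_s$. Integrating this equation, and then integrating by parts, we get
$$Z_t+\int_0^tb_sZ_s\,ds=1+\frac1\eps\int_0^ta_sZ_s\,ds
=1+\frac{A_t}\eps+\frac1\eps\int_0^t(A_t-A_s)Z'_s\,ds.$$
Take expectations, conditioning on $\F_s$ inside the last integral. The hypothesis and the bound $|Z'_s|\le2b_sZ_s/\eps$ give
$$EZ_t+\int_0^tE[b_sZ_s]\,ds\le1+\frac\eps2+\int_0^tE[b_sZ_s]\,ds.$$
The integrals are finite and cancel, so $EZ_t\le3/2$. The same holds with $-a$ in place of $a$, and we add the two bounds.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:approx}
Let $X$ be a continuous adapted process, and let $K>0$ and $\delta,\theta\in(0,1)$. Suppose that, for all $0\le s<r\le T$, the conditional law of $X_r$ given $\F_s$ has almost surely a density $p_{s,r}$ such that
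\begin{equation}\label{eq:hyp}
|p_{s,r}(y)-p_{s,r}(z)|\le K(r-s)^{-\theta}|y-z|^\delta,\qquad y,z\in\R.
\end{equation}
Then $X$ has a jointly continuous local time $L$, and
\begin{equation}\label{eq:rate}
E\|L-L_n\|\le C\,2^{-n\delta/4},\qquad n\ge1,
\end{equation}
where $C$ depends only on $K,\delta,\theta,D$ and $T$.
\end{theorem}

\begin{proof}
The constants $C$ and $n_0$ below depend only on these five parameters, and $C$ may change from one occurrence to the next. Set
$$\eps_n=2^{-n\delta/3},\qquad F_n=\frac{|L_{n+1}-L_n|}{\eps_n}-L_n.$$

\emph{Step 1: a bound at each point.} Fix $x\in\R$ and take
$$a_r=(\varphi_{n+1}-\varphi_n)(X_r-x),\qquad b_r=\varphi_n(X_r-x).$$
Then $|a|\le b$ by (\ref{eq:dom}). In the notation of Lemma \ref{lem:exp}, $A_t=(L_{n+1}-L_n)(x,t)$ and $V_t=L_n(x,t)$. For $s<r$, condition (\ref{eq:hyp}) gives
\begin{align*}
\big|E[a_r\,|\,\F_s]\big|
&=\Big|\int_{-1}^1\varphi(u)\big[p_{s,r}(x+2^{-n-1}u)-p_{s,r}(x+2^{-n}u)\big]\,du\Big|\\
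&\le K(r-s)^{-\theta}\eps_n^3.
\end{align*}
Integrating in $r$, we obtain
$$\big|E[A_t-A_s\,|\,\F_s]\big|\le\frac{KT^{1-\theta}}{1-\theta}\,\eps_n^3.$$
Choose $n_0$ so that the right-hand side is at most $\eps_n^2/2$ for $n\ge n_0$. By Lemma \ref{lem:exp},
\begin{equation}\label{eq:point}
Ee^{F_n(x,t)}\le3,\qquad(x,t)\in Q,\quad n\ge n_0.
\end{equation}

\emph{Step 2: a bound on the supremum.} For every path of $X$,
$$|L_n(x,t)-L_n(x',t')|\le T4^n|x-x'|+2^n|t-t'|.$$
As $1/\eps_n\le2^n$, the function $F_n$ is Lipschitz with constant $C8^n$. Let $G_n\subset Q$ be a grid of at most $C64^n$ points such that every point of $Q$ is within distance $8^{-n}$ of $G_n$. Then
$$\sup_QF_n\le C+\max_{G_n}F_n\le C+\log\sum_{(x,t)\in G_n}e^{F_n(x,t)}.$$
By Jensen's inequality and (\ref{eq:point}), $E\sup_QF_n\le Cn$ for $n\ge n_0$.

\emph{Step 3: iteration.} The definition of $F_n$ shows that
$$\|L_{n+1}-L_n\|\le\eps_n\Big(\|L_n\|+\sup_QF_n\Big).$$
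Writing $m_n=1+E\|L_n\|$, we deduce that
\begin{equation}\label{eq:rec}
E\|L_{n+1}-L_n\|\le Cn\eps_nm_n
\end{equation}
for $n\ge n_0$. After enlarging $C$, this holds for $n<n_0$ too, because $\|L_{n+1}-L_n\|\le\|L_n\|$ by (\ref{eq:dom}). Consequently $m_{n+1}\le(1+Cn\eps_n)m_n$ for all $n\ge1$. Since $m_1\le1+2T$ and $\sum_nn\eps_n<\infty$, it follows that $\sup_nm_n\le C$. Returning to (\ref{eq:rec}), we find
\begin{equation}\label{eq:tail}
\sum_{k\ge n}E\|L_{k+1}-L_k\|\le C\sum_{k\ge n}k\,2^{-k\delta/3}\le C\,2^{-n\delta/4}.
\end{equation}

Apply (\ref{eq:tail}) with $D=1,2,\dots$ It shows that, almost surely, $L_n$ converges uniformly on compact subsets of $\R\times[0,T]$ to a continuous field $L$. The bound (\ref{eq:rate}) also follows from (\ref{eq:tail}). Finally, if $g$ is continuous with compact support, Fubini's theorem gives
$$\int_\R g(x)L_n(x,t)\,dx=\int_0^t(g*\varphi_n)(X_s)\,ds.$$
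Since $g*\varphi_n\to g$ uniformly, letting $n\to\infty$ yields (\ref{eq:occ}).
\end{proof}

\section{The local times of the fractional Brownian motions. Uniformity in the Hurst parameter}

We construct all the processes $B^H$ from one two-sided Brownian motion $W$, by the formula of Mandelbrot and Van Ness \cite{MVN}:
\begin{equation}\label{eq:mvn}
B^H_t=c_H\int_{-\infty}^tk_H(t,u)\,dW_u,\qquad
k_H(t,u)=(t-u)_+^{H-\frac12}-(-u)_+^{H-\frac12}.
\end{equation}
Here $y_+^\alpha$ equals $y^\alpha$ for $y>0$ and $0$ otherwise, and $c_H=\|k_H(1,\cdot)\|_{L^2(\R)}^{-1}$. For each $H$ we take a continuous version. It is adapted to the filtration in which $\F_t$ is generated by the null sets and the increments of $W$ on $(-\infty,t]$.

Fix an interval $I=[H_1,H_2]\subset(0,1)$. The following lemma is standard (see, for instance, Proposition 2.1 of \cite{HR}, where the normalization is different). We prove it in the Appendix.

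\begin{lemma}\label{lem:kernel}
We have $\inf_{H\in I}c_H>0$. Moreover, there is a constant $C$, depending only on $I$ and $T$, such that
$$E|B^H_t-B^{H'}_t|\le C|H-H'|,\qquad t\in[0,T],\quad H,H'\in I.$$
\end{lemma}

\begin{prop}\label{prop:fbm}
The processes $B^H$, $H\in I$, satisfy the hypothesis of Theorem \ref{thm:approx} with constants $K,\delta,\theta$ that depend only on $I$ and $T$. In particular, each of them has a jointly continuous local time $L^H$.
\end{prop}

\begin{proof}
For $0\le s<r\le T$, split (\ref{eq:mvn}) as
$$B^H_r=c_H\int_{-\infty}^sk_H(r,u)\,dW_u+c_H\int_s^r(r-u)^{H-\frac12}\,dW_u.$$
The first term is $\F_s$-measurable and the second is independent of $\F_s$. Hence the conditional law of $B^H_r$ given $\F_s$ is Gaussian, with standard deviation
$$\sigma=\frac{c_H}{\sqrt{2H}}\,(r-s)^H\ge\kappa\,(r-s)^{H_2},\qquad
\kappa=\frac{\inf_{H\in I}c_H}{\sqrt2\,\max(1,T)}>0.$$
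A Gaussian density $p$ with standard deviation $\sigma$ satisfies $0\le p\le\sigma^{-1}$ and $|p'|\le\sigma^{-2}$, whatever its mean. So, for any $\delta\in(0,1)$,
$$|p(y)-p(z)|\le\sigma^{-1}\min\big(1,|y-z|/\sigma\big)\le\sigma^{-1-\delta}|y-z|^\delta.$$
Take $\delta=1-H_2$. Then (\ref{eq:hyp}) holds with $K=\kappa^{-1-\delta}$ and $\theta=H_2(1+\delta)=1-\delta^2$.
\end{proof}

\section{Convergence of the laws}

We first compare the local times of two general processes. A superscript indicates the process from which $L$ or $L_n$ is built.

\begin{prop}\label{prop:stab}
Let $X$ and $Y$ be defined on the same probability space and satisfy the hypothesis of Theorem \ref{thm:approx} with the same $K,\delta,\theta$. Then, with the constant $C$ of that theorem,
$$E\|L^X-L^Y\|\le2C\,2^{-n\delta/4}+4^n\int_0^TE|X_s-Y_s|\,ds,\qquad n\ge1.$$
\end{prop}

\begin{proof}
We have
$$\|L^X-L^Y\|\le\|L^X-L^X_n\|+\|L^Y-L^Y_n\|+\|L^X_n-L^Y_n\|.$$
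Apply (\ref{eq:rate}) to the first two terms. The third is at most $4^n\int_0^T|X_s-Y_s|\,ds$, because $\varphi_n$ is Lipschitz with constant $4^n$.
\end{proof}

Specializing to the fractional Brownian motions, we obtain the theorem of Jolis and Viles.

\begin{cor}
Let $H_0\in(0,1)$ and $D,T>0$. As $H\to H_0$, the local time $L^H$ converges in law to $L^{H_0}$ in $\mathcal C([-D,D]\times[0,T])$. If the processes are given by (\ref{eq:mvn}), then moreover $E\|L^H-L^{H_0}\|\to0$.
\end{cor}

\begin{proof}
By Remark \ref{rem:law}, the law of $L^H$ does not depend on how $B^H$ is constructed. It is therefore enough to prove the second assertion. Choose $I=[H_1,H_2]\subset(0,1)$ with $H_1<H_0<H_2$. Propositions \ref{prop:fbm} and \ref{prop:stab} and Lemma \ref{lem:kernel} give
\begin{equation}\label{eq:final}
E\|L^H-L^{H_0}\|\le C\big(2^{-n\delta/4}+4^n|H-H_0|\big),\qquad H\in I,\quad n\ge1,
\end{equation}
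where $\delta=1-H_2$ and $C$ depends only on $I$, $D$ and $T$. Let $H\to H_0$ and then $n\to\infty$.
\end{proof}

\begin{rem}
The proof also gives a rate, which we have not tried to optimize. For $H\ne H_0$, take in (\ref{eq:final}) the least $n$ such that $2^{-n(2+\delta/4)}\le|H-H_0|$. This yields
$$E\|L^H-L^{H_0}\|\le5C\,|H-H_0|^{\delta/(8+\delta)},\qquad H\in I.$$
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Write $f_H=k_H(1,\cdot)$. We claim that $|f_H|+|\partial_Hf_H|$ is bounded by a function in $L^2(\R)$ that does not depend on $H\in I$.

For $u\ge1$ we have $f_H(u)=0$. For $-1\le u<1$, each of the two terms of $f_H(u)$ either vanishes for all $H$ or equals $\pm y^{H-1/2}$, where $y\in(0,2]$ is $1-u$ or $-u$. Its contribution is at most $2y^{H_1-1/2}(1+|\log y|)$, which is square integrable on $(0,2]$ because $H_1>0$. For $u<-1$,
$$f_H(u)=\Big(H-\frac12\Big)\int_{|u|}^{1+|u|}y^{H-\frac32}\,dy,$$
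and so
$$|f_H(u)|+|\partial_Hf_H(u)|\le|u|^{H_2-\frac32}\big(2+\log(1+|u|)\big).$$
This is square integrable on $(-\infty,-1)$ because $H_2<1$, and the claim follows.

By the mean value theorem, $H\mapsto f_H$ is therefore a bounded Lipschitz map from $I$ to $L^2(\R)$. In addition,
$$\|f_H\|_{L^2(\R)}^2\ge\int_0^1(1-u)^{2H-1}\,du\ge\frac12.$$
Hence $c_H=\|f_H\|_{L^2(\R)}^{-1}$ is bounded, bounded away from $0$ and Lipschitz on $I$.

Finally, for $t>0$ we have $k_H(t,tu)=t^{H-1/2}f_H(u)$. The isometry of the Wiener integral then gives
$$\big(E|B^H_t-B^{H'}_t|^2\big)^{1/2}=\big\|t^Hc_Hf_H-t^{H'}c_{H'}f_{H'}\big\|_{L^2(\R)}.$$
Since $t^H(1+|\log t|)$ is bounded on $(0,T]\times I$, the three factors $t^H$, $c_H$ and $f_H$ are bounded and Lipschitz in $H\in I$, uniformly in $t\in(0,T]$. The right-hand side is thus at most $C|H-H'|$. For $t=0$ there is nothing to prove.
\end{proof}

\end{document}
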